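# Scalar Lie equations: a converse to the projective description of the Riccati hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riccati chain equations are known to be projective Riccati equations. We start instead from an arbitrary non-autonomous scalar equation of order $s\ge2$ whose first-order form admits a superposition rule. We prove that it has at most $s+1$ independent variable coefficients. If it has $s+1$, or if it is primitive and has at least two, then a change of the dependent variable maps it into the Riccati hierarchy. With no condition on the number of coefficients, every primitive equation of order $s\ge 58$ is a projective or a conformal Riccati equation. Both types occur, and a fifth-order equation related to $G_2$ shows that some restriction on the order is necessary.

## 1. Introduction

The purpose of this paper is to show that the link between the Riccati hierarchy and projective Riccati equations reflects a rigidity property of scalar equations with a superposition rule. No particular form of the equation is assumed.

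A first-order system is a *Lie system* if its general solution is a fixed function of finitely many particular solutions and some constants. Lie proved that every Lie system on the line is a Riccati equation in a suitable coordinate [2]. The best-known examples of higher order are the *Riccati chain equations* [5]

$$L_c^su+\sum_{j=1}^s\alpha_j(x)L_c^{j-1}u+\alpha_0(x)=0,\qquad L_c:=\frac{d}{dx}+cu. \tag{1.1}$$

For $c\neq0$, these are the equations satisfied by $\Psi'/(c\Psi)$ when $\Psi$ solves a homogeneous linear equation of order $s+1$. For $c=0$ they are linear and are called *affine*.

Second-order equations of this kind go back to Vessiot [4]. Grabowski and de Lucas [6] proved that (1.1) is always a Lie system. De Lucas and Grundland [1] then showed that it is a projective Riccati equation, and studied when it is a conformal Riccati equation for $s=2$. Other higher-order Lie systems, such as the Milne–Pinney and Kummer–Schwarz equations, are treated in [7]. Later work concerns symmetries of the hierarchy [8] and compatible geometric structures for Lie systems [9]. Shnider and Winternitz [10] reduced the classification of indecomposable Lie *systems* to that of primitive Lie algebras. To our knowledge, the question of which of these algebras arise from a *scalar* equation has not been addressed in arbitrary order.

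Consider an equation

$$u^{(s)}=F(x,u,u',\dots,u^{(s-1)}). \tag{1.2}$$

We call it a *Lie equation* if $F$ really depends on $x$ and its standard first-order form is a Lie system. In that case
$$F=F_0+\sum_{i=1}^rb_i(x)F_i,$$
where the $F_i$ do not depend on $x$, and both $F_1,\dots,F_r$ and $1,b_1,\dots,b_r$ are linearly independent. We call $r\geq1$ the *number of variable coefficients*.

A Lie equation is *primitive* if the Lie algebra generated by its vector fields preserves no nontrivial foliation. Primitive equations are the building blocks: a differential substitution maps any Lie equation onto a primitive one with the same $r$ (Proposition 3.5).

Our first result is a converse to the main theorem of [1], valid in every order.

**Theorem 1.1.** *A Lie equation of order $s\ge2$ has $r\le s+1$ variable coefficients. If $r=s+1$, or if $r\ge2$ and the equation is primitive, then a local change of variable $w=\varphi(u)$ turns it into a possibly affine Riccati chain equation.*

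Our second result needs no assumption on $r$. It shows that, in large order, the two classes of systems considered in [1] are the only ones.

**Theorem 1.2.** *Every primitive Lie equation of order $s\ge58$ is locally diffeomorphic, as a first-order system, to a projective or to a conformal Riccati equation.*

In particular, the superposition rules of [11] apply to all these equations. Section 7 shows that the conformal alternative cannot be omitted for any $s\geq 3$, and that the conclusion of Theorem 1.2 fails for $s=5$. We do not claim that 58 is optimal.

The paper is organized as follows. Section 2 collects the known results that we use. Section 3 expresses scalar equations through pairs of vector fields, and Section 4 proves Theorem 1.1. Section 5 gives a lower and an upper bound for an integer attached to such a pair. Comparing these bounds proves Theorem 1.2 in Section 6. Examples and open questions follow in Sections 7 and 8.

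## 2. Fundamentals

All objects are analytic in the dependent variables. Statements are local and refer to generic points, and changes of variables do not depend on $x$.

By the Lie–Scheffers theorem [2, 3], an $x$-dependent vector field $X_x$ is a Lie system exactly when the Lie algebra $\mathfrak g$ generated by all the $X_x$ is finite-dimensional. As in [1], $\mathfrak g$ is called its *irreducible Lie algebra*. Projective and conformal Riccati equations on $\mathbb R^s$ are, respectively,

$$\xi'=b_0+C\xi+\langle \xi,b_2\rangle\xi,\qquad \xi'=b_0+A\xi+\gamma\xi+\langle\xi,\xi\rangle b_2-2\langle\xi,b_2\rangle\xi ,$$

with $x$-dependent coefficients. In the second system the metric has any signature and $A$ is skew-symmetric for it. These systems are the affine-chart expressions of the actions of $\mathfrak{sl}(s+1,\mathbb R)$ on $\mathbb{RP}^s$ and of $\mathfrak{so}(p+1,q+1)$ on a real quadric.

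A finite-dimensional transitive Lie algebra $\mathfrak g$ of vector fields is locally determined by the pair $(\mathfrak g,\mathfrak h)$, where $\mathfrak h$ is the isotropy algebra of a point. The subalgebra $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$, and invariant foliations correspond to subalgebras between $\mathfrak h$ and $\mathfrak g$. Thus $\mathfrak g$ is primitive exactly when $\mathfrak h$ is maximal. The following lemma is classical.

**Lemma 2.1.** *A primitive Lie algebra that is not semisimple consists of affine, hence projective, vector fields in suitable coordinates.*

*Proof.* Let $\mathfrak a\ne0$ be an abelian ideal. Maximality gives $\mathfrak g=\mathfrak a+\mathfrak h$. Then $\mathfrak a\cap\mathfrak h$ is an ideal, so it is zero. Hence $\mathfrak a$ is the algebra of translations in some coordinates. A vector field normalizing it is affine. ∎

If $\mathfrak g$ is primitive and semisimple, then $\mathfrak h$ is its own normalizer. Let $G$ be the adjoint group of $\mathfrak g_{\mathbb C}$ and $H$ the normalizer of $\mathfrak h_{\mathbb C}$. We call the smooth variety $M=G/H$, with base point $o$, the *complex model*. The elements of $\mathfrak g_{\mathbb C}$ are algebraic vector fields on $M$.

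**Note 2.2.** Complex conjugation induces an antiholomorphic involution of $M$ fixing $o$. Suppose that $M$ is a projective space, or a quadric of dimension at least three. Since the involution has a fixed point, it lifts to an involution of $\mathcal O(1)$. It is therefore ordinary conjugation in suitable homogeneous coordinates. Hence $\mathfrak g$ consists of real projective or real conformal vector fields, respectively.

A subalgebra of a complex semisimple Lie algebra is called *unipotent* if all its elements are nilpotent. The Killing form is denoted by $\kappa$. We use the following published results.

**(F1)** [2] A finite-dimensional Lie algebra of vector fields on the line is contained in $\langle\partial_w,w\partial_w,w^2\partial_w\rangle$ for some coordinate $w$.

**(F2)** [13, Ch. VIII, §10], [14] A maximal subalgebra of a semisimple Lie algebra is parabolic or reductive in it. If a complex semisimple algebra is not simple and has a maximal subalgebra containing no nonzero ideal, then it is $\mathfrak k\oplus\mathfrak k$ with $\mathfrak k$ simple, and the subalgebra is a diagonal.

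**(F3)** (Wahl [15]) A smooth complex projective variety whose tangent sheaf contains an ample invertible subsheaf is a projective space.

**(F4)** (Jacobson [16, Ch. II, §2]) A bracket-closed set of nilpotent operators is simultaneously strictly triangular. Hence, in a $\mathbb Q$-graded semisimple algebra, a graded subalgebra is unipotent if its elements of degree zero are nilpotent.

**(F5)** [13, 14, 17, 18] Let $\mathfrak k$ be complex simple, with adjoint group $K$ and Coxeter number $h$.

* $\dim\mathfrak k=(h+1)\operatorname{rank}\mathfrak k$. We have $h=30$ for $E_8$ and $h\le18$ for the other exceptional algebras. For a classical algebra with natural module of dimension $n$, we have $h\le n$.
* The semisimple element of an $\mathfrak{sl}_2$-triple has eigenvalues in $[2-2h,\,2h-2]$ on $\mathfrak k$. For the triple of a long root, the positive eigenvalues, counted with multiplicity, add up to at most $2h-2$.
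* If $P$ is a maximal parabolic subgroup, the anticanonical degree of a line in $K/P$ is at most $h$.
* The maximal subalgebras of $E_8$ of codimension at most 87 are parabolic, of codimension 57, 78 or 83.

## 3. Scalar Lie equations and chains of vector fields

Put $u_j=u^{(j)}$ and $\partial_j=\partial/\partial u_j$. The first-order form of (1.2) is

$$X_x=\sum_{j=0}^{s-2}u_{j+1}\partial_j+F(x,\cdot)\,\partial_{s-1}.$$

Let $\Delta$ be the linear span of the differences $X_x-X_{x_0}$. Then $r=\dim\Delta$, and every element of $\Delta$ is a function times $\partial_{s-1}$.

For any two elements $X,Y$ of a Lie algebra we write $Y_k:=(\operatorname{ad}X)^kY$.

**Definition 3.1.** A pair $(X,Y)$ of vector fields on an $s$-dimensional manifold is a *chain* if, at generic points, $Y_0,\dots,Y_{s-1}$ is a frame and each distribution $\mathcal D_k$ spanned by $Y_0,\dots,Y_k$ is involutive. We set $\mathcal D_{-1}=0$.

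The next lemma is the single-input feedback linearization criterion of control theory [12].

**Lemma 3.2.** *(a) If $X=X_{x_0}$ and $0\ne Y\in\Delta$, then $(X,Y)$ is a chain, and $\mathcal D_k$ is spanned by $\partial_{s-1},\dots,\partial_{s-1-k}$.*

*(b) Let $(X,Y)$ be a chain and $w$ a nonconstant first integral of $\mathcal D_{s-2}$. Then $w,Xw,\dots,X^{s-1}w$ are coordinates. In them, every system $X+f(x,\cdot)Y$ is the first-order form of a scalar equation for $w$.*

*Proof.* (a) If $Y=f\partial_{s-1}$, induction gives $Y_k\equiv(-1)^kf\partial_{s-1-k}$ modulo $\partial_{s-1},\dots,\partial_{s-k}$.

(b) The identity $Y_iX^{j+1}w=XY_iX^jw-Y_{i+1}X^jw$ gives $Y_iX^jw=0$ for $i+j\le s-2$. It also gives $Y_iX^jw=(-1)^jY_{s-1}w\neq0$ for $i+j=s-1$. So the functions are independent, and $Y$ annihilates all but the last one. ∎

By (a), the irreducible Lie algebra of a Lie equation is transitive. Moreover $\mathcal D_{s-2}=\ker du$, so the first-order system determines the dependent variable up to a change $w=\varphi(u)$.

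**Lemma 3.3.** *Let $(X,Y)$ be a real or holomorphic chain that is projectable under a submersion onto a manifold of dimension $s'\ge1$. Then the projected pair is a chain. If $A=\sum_{l\le k}c_lY_l$ is projectable and $k<s'$, then the functions $c_l$ are constant on the fibres.*

*Proof.* The projections $\bar Y_j$ span the tangent spaces of the base. If some $\bar Y_j$ depends on its predecessors, then these span an $\bar X$-invariant distribution containing every $\bar Y_i$. Hence $\bar Y_0,\dots,\bar Y_{s'-1}$ is a frame. The $c_l$ are the components of $\bar A$ in this frame, so they descend to the base. Taking $A=[Y_i,Y_j]$ gives involutivity. ∎

**Corollary 3.4.** *Let $X,Y\in\mathfrak g_{\mathbb C}$ form a chain on a complex model $M$. Suppose that $\mathfrak h_{\mathbb C}$ lies in two different maximal subalgebras, both of codimension greater than $k$. Then every element of $\mathfrak g_{\mathbb C}$ tangent to $\mathcal D_k$ is a combination of $Y_0,\dots,Y_k$ with constant coefficients.*

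*Proof.* By Lemma 3.3, the coefficients are first integrals of both invariant foliations. The two subalgebras generate $\mathfrak g_{\mathbb C}$, so the coefficients are constant. ∎

**Proposition 3.5.** *For every Lie equation of order $s$, there is a substitution $w=\varphi(u,\dots,u^{(s-s')})$, of order exactly $s-s'$, mapping it onto a primitive Lie equation of some order $s'\geq 1$ with the same $r$.*

*Proof.* Project along the foliation defined by a maximal subalgebra containing $\mathfrak h$. By Lemmas 3.2 and 3.3, the projected system is a scalar equation for some $w$, and no nonzero element of $\Delta$ projects to zero. The function $w$ is a first integral of $\mathcal D_{s'-2}$ but not of $\mathcal D_{s'-1}$, which gives its order. ∎

## 4. A characterization of the Riccati hierarchy

We first treat primitive equations. Two variable coefficients give two parallel vector fields in $\mathfrak g$, and this turns out to force a projective structure.

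**Proposition 4.1.** *A primitive Lie equation with $s\ge2$ and $r\ge2$ is mapped into (1.1) by a change $w=\varphi(u)$. In particular, $r\le s+1$.*

*Proof.* Choose $Y,\rho Y\in\Delta$ with $Y\neq0$ and $\rho$ a nonconstant function.

*Step 1: $\mathfrak g$ consists of projective vector fields.* By Lemma 2.1 we may assume that $\mathfrak g$ is semisimple. Let $\mathfrak h$ be the isotropy algebra of a generic point $p$. It contains $(\rho-\rho(p))Y$, whose linear part $d\rho_p\otimes Y_p$ has rank one.

Suppose that $\mathfrak h$ is reductive in $\mathfrak g$. Then $H$ is a reductive group, so $\kappa$ is nondegenerate on $\mathfrak h$ and on $\mathfrak h^\perp\simeq\mathfrak g/\mathfrak h$. The isotropy algebra then acts on the tangent space by skew-symmetric maps. These have even rank, which is a contradiction.

By (F2), $H$ is therefore parabolic and $M$ is projective. If $H$ were not a maximal parabolic, it would lie in two maximal ones, and Corollary 3.4 with $k=0$ would make $\rho$ constant. Hence $\operatorname{Pic}M=\mathbb Z$.

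The saturation $\mathcal L$ of $\mathcal O_MY$ in $TM$ is reflexive of rank one, hence invertible. It has the independent sections $Y$ and $\rho Y$, so it is ample. By (F3), $M=\mathbb{CP}^s$, and Note 2.2 completes this step.

*Step 2: the form of $\Delta$.* We now work on $\mathbb P(U)$ with $U=\mathbb R^{s+1}$. After complexification, the elements of $\Delta$ are sections of one saturated subsheaf $\mathcal O(j)$ of the tangent sheaf $T$, and $j\ge1$ because $r\geq2$. For $s\ge2$, the Euler sequence gives $H^0(T(-1))=U_{\mathbb C}$ and $H^0(T(-j))=0$ for $j\geq2$. So $j=1$, and the subsheaf is defined by a vector $e$. This vector is unique up to a factor and may be taken real. Consequently, $X_x$ is the projectivization of a linear system

$$v'=Av+\phi_x(v)\,e,\qquad A\in\mathfrak{gl}(U),\quad\phi_x\in U^*. \tag{4.1}$$

*Step 3: the scalar equation.* The field $Y_k$ comes from a matrix with image in $\langle e,\dots,A^ke\rangle$. Since $Y_0,\dots,Y_{s-1}$ is a frame, $E=\langle e,\dots,A^{s-1}e\rangle$ is a hyperplane. Write $E=\ker\psi$.

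Suppose that $A^se\notin E$. The forms $z_j=\psi(A^jv)$, $0\le j\le s$, are then coordinates on $U$, and (4.1) gives $z_j'=z_{j+1}$ for $j<s$. Thus $z_0$ solves a homogeneous linear equation of order $s+1$. The projectivized system is the first-order form of (1.1), with $c=1$, for $w=z_1/z_0$.

Suppose that $A^se\in E$. Then $E$ is invariant, and the system is affine in the chart $\psi=1$. Let $w$ be an affine function on this chart whose linear part annihilates $e,\dots,A^{s-2}e$ but not $A^{s-1}e$. Then $w,Xw,\dots,X^{s-1}w$ are affine coordinates. The system is the first-order form of a linear inhomogeneous equation for $w$, that is, of (1.1) with $c=0$.

In both cases $\ker dw=\mathcal D_{s-2}=\ker du$, so $w=\varphi(u)$. ∎

*Proof of Theorem 1.1.* It remains to show that an imprimitive Lie equation has $r\le s$. Its primitive quotient has order $s'<s$ and the same $r$. If $s'\ge2$, Proposition 4.1 gives $r\le s'+1\le s$. If $s'=1$, then (F1) gives $r\le3$. So only the case $s=2$, $r=3$ has to be excluded.

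In that case there are coordinates $(u,w)$ in which
$$\Delta=\langle\partial_w,w\partial_w,w^2\partial_w\rangle,\qquad X_{x_0}\in u_1\partial_u+\Delta.$$
The functions $\chi$ with $\chi\partial_u\in\mathfrak g$ form a finite-dimensional module over $\Delta\simeq\mathfrak{sl}(2,\mathbb R)$, and this module contains $u_1$. The Casimir operator
$$(w\partial_w)^2-\tfrac12\left(\partial_w\circ w^2\partial_w+w^2\partial_w\circ\partial_w\right)$$
is zero, so the module is trivial. Hence $u_1$ is a function of $u$ alone, which is absurd. ∎

## 5. On the Lie subalgebras spanned by a chain

When $r=1$, the space $\Delta$ no longer provides parallel vector fields. We study instead the finite-dimensional spaces

$$V_k:=\operatorname{span}_{\mathbb C}\{Y_0,\dots,Y_k\}.$$

For a chain in dimension $s$, let $m$ be the largest integer $m\le s$ such that $V_0,\dots,V_{m-1}$ are all Lie algebras. We show that a large homogeneous space forces $m$ to be large, while semisimplicity forces it to be small.

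The lower bound adapts the usual degree argument for osculating flags.

**Proposition 5.1.** *Let $G$ be a connected complex semisimple group with Lie algebra $\mathfrak s$. Let $H$ be a closed subgroup whose Lie algebra $\mathfrak q$ is maximal and contains no nonzero ideal of $\mathfrak s$. Let $X,Y\in\mathfrak s$ form a chain on $G/H$, and put $s=\dim G/H$. If $h$ is the Coxeter number of a simple ideal of $\mathfrak s$, then*
$$s\le m+2h-2.$$
*If $H$ is parabolic, then $s\le m+h$.*

*Proof.* Let $Z\notin\mathfrak q$ be a nilpotent element. Consider the surjections
$$\pi_t:\mathfrak s\to\mathfrak s/\mathfrak q,\qquad \pi_t(A)=e^{-t\operatorname{ad}Z}A+\mathfrak q,\qquad t\in\mathbb C.$$
They extend to a quotient bundle $\mathcal E$ of the trivial bundle with fibre $\mathfrak s$ over $\mathbb P^1$. Its rank is $s$, and its degree $d$ is the largest degree of an $s\times s$ minor of $\pi_t$. We claim that

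$$m\ge s-d. \tag{5.1}$$

Extend scalars to the function field $\mathbb F=\mathbb C(G)$. For $A\in\mathfrak s$, the element $\operatorname{Ad}(g^{-1})A\in\mathfrak s\otimes\mathbb F$ defines a global section $\hat A$ of $\mathcal E$ over $\mathbb P^1_{\mathbb F}$. Up to a fixed sign, its value at $(g,t)$ is the value of the vector field $A$ at $g\exp(tZ)o$, translated back to the base point $o$.

The flow $g\mapsto\exp(-\varepsilon X)g$ defines a derivation $\partial$ of $\mathbb F$. Since $\mathcal E$ is defined over $\mathbb C$, this derivation acts on its regular local sections, with $\partial t=0$ and $\partial\hat Y_k=\hat Y_{k+1}$.

Let $\mathcal E_k$ be the subbundle of rank $k+1$ generically spanned by $\hat Y_0,\dots,\hat Y_k$, and put $\mathcal L_k=\mathcal E_k/\mathcal E_{k-1}$. Then $\partial\mathcal E_k\subset\mathcal E_{k+1}$. For $k\le s-2$, the derivation induces an $\mathcal O$-linear map $\mathcal L_k\to\mathcal L_{k+1}$, which is nonzero because it sends $\hat Y_k$ to $\hat Y_{k+1}$. As $\mathcal L_0$ has a nonzero section,

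$$0\le\deg\mathcal L_0\le\dots\le\deg\mathcal L_{s-1},\qquad \sum_k\deg\mathcal L_k=d.$$

Therefore $\deg\mathcal L_k=0$ for $k<s-d$. For these $k$, the section $\hat Y_k$ of $\mathcal L_k$ has no zeros, so $\hat Y_0,\dots,\hat Y_k$ is a global frame of $\mathcal E_k$.

Let $i,j\le k<s-d$. Involutivity gives $[Y_i,Y_j]=\sum_{l\le k}c_lY_l$, with $c_l$ rational on $G/H$. This bracket defines a global section of $\mathcal E_k$. Its components $c_l(g\exp(tZ)o)$ are thus regular on $\mathbb P^1_{\mathbb F}$, hence independent of $t$. As functions on $G$, the $c_l$ are annihilated by the left-invariant vector fields of $\mathfrak q$ and of $Z$. These generate $\mathfrak s$, so the $c_l$ are constant. This proves (5.1).

The long root vectors of a simple ideal span it, so one of them can be taken as $Z$. In a weight basis for its $\mathfrak{sl}_2$-triple, a nonzero minor of $e^{-t\operatorname{ad}Z}$ is a monomial in $t$. Its degree is half the difference between the sum of its row weights and the sum of its column weights. This is at most the sum of the positive weights, so (F5) gives $d\le 2h-2$.

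If $H$ is parabolic, take instead a root vector $Z$ for $-\alpha$, where $\alpha$ is the simple root defining $H$. The curve $\exp(tZ)o$ then closes up to a line, and $\mathcal E$ is the restriction of the tangent bundle to it. By (F5), $d\le h$. ∎

We now turn to the upper bound.

**Lemma 5.2.** *Let $X,Y$ generate a complex semisimple Lie algebra $\mathfrak s$. Suppose that $m\ge4$ and that $V_k$ is a subalgebra of dimension $k+1$ for each $k<m$. Then $V_{m-1}$ is unipotent.*

*Proof.* Write $[Y_0,Y_1]=aY_0+cY_1$. The space $\mathbb CX+V_1$ generates $\mathfrak s$ and is stable under $\operatorname{ad}Y$, with eigenvalues $0$ and $c$. So every eigenvalue of $\operatorname{ad}Y$ on $\mathfrak s$ is a nonnegative integer multiple of $c$. Since $\operatorname{tr}\operatorname{ad}Y=0$, we get $c=0$, and $Y$ is nilpotent.

Suppose that $a\ne0$. Applying $\operatorname{ad}X$ gives $[Y_0,Y_2]=aY_1$. The derived algebra of $V_2$ then contains the non-nilpotent algebra $V_1$, so $V_2$ is not solvable and $V_2\simeq\mathfrak{sl}_2$. The one-dimensional $V_2$-module $V_3/V_2$ is trivial, whence
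$$[X,V_2]=[X,[V_2,V_2]]\subset[V_3,V_2]\subset V_2.$$
This contradicts $Y_3\notin V_2$. Thus $[Y,[Y,X]]=0$.

By the Jacobson–Morozov theorem, $Y$ lies in the image of $(\operatorname{ad}Y)^2$. Hence $\kappa(X,Y)=0$. Also $\kappa(X,Y_j)=0$ for $j\ge1$, so $X$ is orthogonal to $V:=V_{m-1}$. If $1\le j<m$ and $S\in\mathfrak s$ normalizes $V$, then

$$\kappa(Y_j,S)=\kappa(X,[Y_{j-1},S])=0. \tag{5.2}$$

Together with $\kappa(Y,Y)=0$, this gives $\kappa(V,V)=0$. By Cartan's criterion, $V$ is solvable.

Fix $1\le j<m$. Consider the map that acts by $\bar\lambda$ on the generalized $\lambda$-eigenspace of $\operatorname{ad}Y_j$. It is a derivation, so it equals $\operatorname{ad}S$ for some $S\in\mathfrak s$. It is also a polynomial in $\operatorname{ad}Y_j$, so $S$ normalizes $V$. Now (5.2) reads $\sum|\lambda|^2=0$, and $Y_j$ is nilpotent. By Lie's theorem, a solvable subalgebra spanned by nilpotent elements is unipotent. ∎

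We say that a pair $(X,Y)$ has property $(\mathrm U_m)$ if $Y_0,\dots,Y_{m-1}$ lie in a unipotent subalgebra of dimension at most $m$. The next lemma replaces such a pair by a graded one.

**Lemma 5.3.** *Suppose that a complex simple Lie algebra $\mathfrak k$ is generated by a pair with property $(\mathrm U_m)$. Then there are $X,Y\in\mathfrak k$, a semisimple $T\in\mathfrak k$ with rational eigenvalues, and $\beta\in\mathbb Q$ such that:*

1. *$[T,X]=X$ and $[T,Y]=-\beta Y$;*
2. *the algebra $\mathfrak l$ generated by $X,Y$ is not unipotent;*
3. *$Y_0,\dots,Y_{m-1}$ form a basis of a unipotent subalgebra $\mathfrak n$;*
4. *$m-1<\beta\le h-1$.*

*Proof.* Let $\Sigma\subset\mathfrak k\oplus\mathfrak k$ be the set of pairs with property $(\mathrm U_m)$. It is closed, because unipotent subalgebras form closed subsets of Grassmannians. It is stable under the adjoint group $K$ and under rescaling of either component. Let $(X^\circ,Y^\circ)\in\Sigma$ be the given pair.

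Choose bihomogeneous generators $I_i$ of the invariant ring $\mathbb C[\mathfrak k\oplus\mathfrak k]^K$, of bidegrees $(p_i,q_i)$. The Lie monomials involving $Y^\circ$ span a nonzero ideal, hence all of $\mathfrak k$. Two of them therefore have nonzero Killing product. So some $I_i$ with $q_i>0$ does not vanish at $(X^\circ,Y^\circ)$. Let $\beta$ be the least ratio $p_i/q_i$ among such generators. It is positive because $Y^\circ$ is nilpotent. Write $\beta=b/a$ with positive integers $a,b$.

As $\varepsilon\to0$, the images of $(\varepsilon^aX^\circ,\varepsilon^{-b}Y^\circ)$ in the quotient $(\mathfrak k\oplus\mathfrak k)/\!/K$ converge to a point $\zeta$. This point is fixed by the rescaling $(\lambda^a,\lambda^{-b})$. Moreover, some invariant $I$ of bidegree $(\beta q,q)$, with $q>0$, is nonzero at $\zeta$.

The quotient map sends closed invariant sets to closed sets, and each of its fibres contains exactly one closed orbit [19]. Hence the closed orbit over $\zeta$ lies in $\Sigma$. Take $(X,Y)$ in this orbit. By uniqueness, $(\lambda^aX,\lambda^{-b}Y)$ lies in the same orbit for all $\lambda\ne0$. Differentiating at $\lambda=1$ yields an element $T$ satisfying (1). We replace $T$ by its semisimple part and apply a $\mathbb Q$-linear projection $\mathbb C\to\mathbb Q$ to its eigenvalues. This preserves (1).

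A pair lying in a unipotent subalgebra has $0$ in its orbit closure. Since $I(X,Y)\ne0$, statement (2) follows. Grade $\mathfrak k$ by $\operatorname{ad}T$, so that $Y_j$ has degree $j-\beta$. By (F4),

$$\mathfrak l\ \text{contains a non-nilpotent element of degree zero.} \tag{5.3}$$

Let $\mathfrak n$ be the subalgebra provided by $(\mathrm U_m)$. If $Y_j=0$ for some $j<m$, then all the $Y_i$ lie in $\mathfrak n$. So does the degree-zero part of $\mathfrak l$, contrary to (5.3). Thus $Y_0,\dots,Y_{m-1}$ are nonzero and have distinct degrees, which proves (3).

Suppose that $k:=\lceil\beta\rceil\le m-1$. Then $V_{k-1}$ is the part of $\mathfrak n$ of negative degree, so it is a subalgebra. Comparing degrees in $\mathfrak n$ gives $[Y_k,V_{k-1}]\subset V_{k-1}$. Also $[X,V_{k-1}]\subset V_{k-1}+\mathbb CY_k$.

Let $\mathfrak p$ be the algebra generated by $X$ and $Y_k$. The space $V_{k-1}+\mathfrak p$ is stable under $\operatorname{ad}X$ and $\operatorname{ad}Y_k$, hence under $\operatorname{ad}\mathfrak p$. It is therefore a subalgebra, and it equals $\mathfrak l$. Its part of degree zero lies in $\mathbb CY_k\subset\mathfrak n$, again contrary to (5.3). Hence $\beta>m-1$.

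Finally, $X$ is a nonzero nilpotent element. Let $\tau(\lambda)$ be the one-parameter subgroup of an $\mathfrak{sl}_2$-triple with $\tau(\lambda)X=\lambda^2X$. By (F5),
$$0\ne I(X,Y)=I(\lambda^2X,\tau(\lambda)Y)=O\big(\lambda^{2q(\beta-h+1)}\big)\qquad(\lambda\to0).$$
Therefore $\beta\le h-1$. ∎

**Proposition 5.4.** *Under the hypotheses of Lemma 5.2, let $\mathfrak k$ be a simple ideal of $\mathfrak s$ with Coxeter number $h$. If $\mathfrak k$ has a nontrivial module of dimension $n$, then*
$$m\le h-1\qquad\text{and}\qquad m\le\frac{3n+1}{4}.$$

*Proof.* By Lemma 5.2, the projection of the pair to $\mathfrak k$ has property $(\mathrm U_m)$. From now on, $X,Y,T,\beta$ are those of Lemma 5.3. Statement (4) of that lemma gives the first inequality.

Since $\mathfrak l$ is not unipotent, the module has a composition factor $U$ for $\mathbb CT+\mathfrak l$ on which $Y\ne0$. It suffices to prove the second inequality with $n=\dim U$.

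Grade $U$ by $T$, and shift the degrees so that the lowest is $0$. Let $D$ be the highest degree. Consecutive degrees differ by at most one, since the part below a larger gap would be a submodule. So $D\le n-1$. Irreducibility also gives
$$U=\sum_iX^iYU,\qquad \ker X\cap\ker Y=0.$$

Decompose $U$ into homogeneous Jordan strings for $X$. By the first equality, each string starts in degree at most $D-\beta$. By the second, it ends in degree at least $\beta$. Each string therefore has length at least $2\beta-n+2$. If there are two or more strings, then $3n\ge4\beta+4>4m$, and we are done.

Assume that there is a single string $v_0,\dots,v_D$, with $Xv_i=v_{i+1}$ and $D=n-1$. Then $\beta$ is an integer, so $\beta\ge m$. Put $\delta=D-\beta\geq0$. If $\delta>\beta$, then $m<n/2$, so we may assume $\delta\le\beta$.

Write $Yv_{\beta+i}=y_iv_i$ for $0\le i\le\delta$. For $0\le p\le2\beta$, direct computation gives

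$$f_p:=\operatorname{tr}(X^pYX^{2\beta-p}Y)=\sum_{i-j=p-\beta}y_iy_j .$$

The $f_p$ are the coefficients of the nonzero polynomial $z^\beta y(z)y(1/z)$, where $y(z)=\sum y_iz^i$. They satisfy $f_p=f_{2\beta-p}$ and vanish for $|p-\beta|>\delta$. Hence

$$P(N):=\sum_p(-1)^pf_p\binom Np$$

is a nonzero polynomial of degree at most $\beta+\delta$ that vanishes at $0,\dots,\beta-\delta-1$. It has at most $2\delta$ further zeros.

Let $N=2j-1$ with $1\le j\le m-1$, and put $k=2\beta-N$. The bilinear form $\operatorname{tr}(X^kAB)$ is invariant under $\operatorname{ad}X$. Expanding $Y_N=\sum_i(-1)^i\binom NiX^{N-i}YX^i$, we obtain

$$\operatorname{tr}\big(X^k[Y_{j-1},Y_j]\big)=\pm2\operatorname{tr}(X^kYY_N)=\pm2P(N).$$

The bracket $[Y_{j-1},Y_j]$ lies in $\mathfrak n$ and has degree $N-2\beta$. So it is zero or a multiple of $Y_{N-\beta}$. Since $\operatorname{tr}(X^kY_l)=0$ for $l\ge1$, we conclude that $P(N)=0$ for every positive odd $N\le2m-3$ with $N\ne\beta$.

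The interval $[\beta-\delta,\,2m-3]$ contains at least $(2m-2-\beta+\delta)/2$ odd integers. Thus $(2m-2-\beta+\delta)/2-1\le2\delta$, and

$$2m\le4+\beta+3\delta=4+3(n-1)-2\beta\le3n+1-2m. \qquad ∎$$

## 6. Scalar Lie equations and conformal Riccati equations

To compare the two bounds, we need a standard estimate for large subalgebras of classical Lie algebras.

**Lemma 6.1.** *Let $\mathfrak k$ be $\mathfrak{sl}(U)$, $\mathfrak{so}(U)$ or $\mathfrak{sp}(U)$, with $n=\dim_{\mathbb C}U\ge21$. A maximal subalgebra $\mathfrak q$ of codimension $\sigma<3n$ is the stabilizer of a subspace $S$, which is isotropic or nondegenerate in the last two cases. Either $S$ is a line or a hyperplane, or $\sigma\ge2n-7$. In particular, every proper subalgebra has codimension at least $n-2$.*

*Proof.* Suppose that $\mathfrak q$ is irreducible on $U$, and hence semisimple. If it is a full orthogonal or symplectic algebra of $U$, then $\mathfrak k=\mathfrak{sl}(U)$ and $\sigma\ge n(n-1)/2-1>3n$. In all other cases $\dim\mathfrak q\le n^2/4+2$:

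* If $\mathfrak q$ is not simple, it lies in $\mathfrak{sl}_a\oplus\mathfrak{sl}_b$ with $ab=n$ and $a,b\ge2$.
* If $\mathfrak q$ is exceptional, then $\dim\mathfrak q\le78$, or else $\dim\mathfrak q\le248$ and $n\ge56$.
* If $\mathfrak q$ is classical with natural module of dimension $k$, then $\dim\mathfrak q<k^2$. This suffices for $k\le10$. For $k\ge11$, every nontrivial irreducible module other than the natural one and its dual has dimension at least $2k$.

So $\sigma\ge n(n-1)/2-n^2/4-2>3n$, a contradiction.

Thus $\mathfrak q$ is the stabilizer of a nonzero invariant subspace $S$ of least dimension $k$. In the presence of a form, $S\cap S^\perp$ is invariant, so $S$ is isotropic or nondegenerate. We have $k\le n/2$, after passing to $U^*$ if necessary in the case of $\mathfrak{sl}(U)$. The orbit of $S$ has dimension
$$\sigma\ge k(n-k)-k(k+1)/2.$$
The right-hand side equals $n-2$ for $k=1$. By concavity, it is at least $2n-7$ for $2\le k\le n/2$. ∎

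*Proof of Theorem 1.2.* By Proposition 4.1 and Lemma 2.1, we may assume that $r=1$ and that $\mathfrak g$ is semisimple. Then $\mathfrak g_{\mathbb C}$ is generated by a chain $(X,Y)$ on the complex model $M$. Let $m$ be the integer of Section 5.

*Step 1: $\mathfrak h_{\mathbb C}$ is maximal.* Suppose that it lies strictly inside a maximal subalgebra $\mathfrak q$, of codimension $s'$. Since $\mathfrak h$ is maximal in $\mathfrak g$, the conjugate $\bar{\mathfrak q}$ differs from $\mathfrak q$, and $\mathfrak q\cap\bar{\mathfrak q}=\mathfrak h_{\mathbb C}$. So $s\le2s'$, and Corollary 3.4 gives $m\ge s'\ge29$.

Some simple ideal $\mathfrak k$ is not contained in $\mathfrak q$. It then has a proper subalgebra of codimension at most $s'\le m$. By Proposition 5.4, its Coxeter number is at least 30. If $\mathfrak k=E_8$, we get $57\le m\le29$. Otherwise $\mathfrak k$ is classical with $n\ge30$, and we get $n-2\le m\le(3n+1)/4$. Both are impossible.

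*Step 2: $\mathfrak g_{\mathbb C}$ is simple and classical.* Propositions 5.1 and 5.4 give
$$58\le s\le\max(3,h-1)+2h-2.$$
Hence $h\ge21$, $m\le h-1$ and $s\le3h-3$.

The diagonal case of (F2) is excluded, because there $s=(h+1)\operatorname{rank}\mathfrak k>3h$. If $\mathfrak g_{\mathbb C}=E_8$, then $s\le87$, so $H$ is parabolic by (F5). Proposition 5.1 then gives $s\le29+30=59$, which forces $s=57$. This contradicts $s\geq58$. Thus $\mathfrak g_{\mathbb C}$ is classical, with natural module $U$ of dimension $n\ge21$, and $s<3n$.

*Step 3: $\mathfrak h_{\mathbb C}$ stabilizes a line or a hyperplane.* Let $S$ be the subspace given by Lemma 6.1. We claim that $s\le m+n$.

If $H$ is parabolic, this follows from Proposition 5.1. Otherwise $S$ is nondegenerate, and its orbit is open in a Grassmannian of $U$. Then $(X,Y)$ is a chain on this Grassmannian, and the claim follows from Proposition 5.1 applied to $SL(U)$.

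If $S$ were neither a line nor a hyperplane, Proposition 5.4 would give
$$2n-7\le s\le m+n\le\frac{7n+1}{4}.$$
This implies $n\le29$ and $s\le51$, a contradiction.

*Step 4: conclusion.* Three cases remain.

* $\mathfrak g_{\mathbb C}$ is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$. Then $M$ is a projective space, and the system is a projective Riccati equation by Note 2.2.
* $\mathfrak g_{\mathbb C}=\mathfrak{so}(U)$ and $S$ is an isotropic line. Then $M$ is a quadric, and the system is a conformal Riccati equation by Note 2.2.
* $\mathfrak g_{\mathbb C}=\mathfrak{so}(U)$ and $S$ is a nondegenerate line. Then $\kappa$ induces an invariant pseudo-Riemannian metric, and $\dim\mathfrak g=s(s+1)/2$. This metric has constant curvature, so it is conformally flat. The system is again a conformal Riccati equation. ∎

## 7. Examples

The general Riccati chain equation has $r=s+1$, so the bound in Theorem 1.1 is attained. The following examples show why the other hypotheses are needed.

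**Example 7.1 (An imprimitive equation with $r=s$).** Let $u'=z^3$, where
$$z^{(s-1)}=b_0(x)+\sum_{j=1}^{s-1}b_j(x)z^{(j-1)}$$
and $1,b_0,\dots,b_{s-1}$ are linearly independent. The vector fields of this system lie in a finite-dimensional Lie algebra. It is spanned by the affine fields in $z,\dots,z^{(s-2)}$ and by the fields $q\,\partial_u$, where $q$ is a polynomial of degree at most three in these variables.

So $u$ satisfies a Lie equation of order $s$ with $r=s$. Its space $\Delta$ contains $u_1^{2/3}\partial_{s-1}$. Any transform of (1.1) under $w=\varphi(u)$ is polynomial in the derivatives, so this equation is not such a transform.

**Example 7.2 (Conformal equations of every order).** Let $s\ge3$. Let $e_1,\dots,e_{s+2}$ be an orthonormal basis for a form of signature $(p+1,q+1)$, and put $E_k=\langle e_1,\dots,e_k\rangle$. Identify $\mathfrak{so}(E_k)$ with $\Lambda^2E_k$ and set

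$$X=\sum_{i=1}^{s+1}e_i\wedge e_{i+1},\qquad Y=e_1\wedge e_2.$$

Thus $X+b(x)Y$ is a Frenet system in which only the first curvature varies. Induction gives $Y_k\equiv\pm e_1\wedge e_{k+2}$ modulo $\mathfrak{so}(E_{k+1})$ for $k\le s$. Hence $Y_0,\dots,Y_k$ generate $\mathfrak{so}(E_{k+2})$, and $X,Y$ generate $\mathfrak{so}(p+1,q+1)$.

For a generic null vector $v$, the vectors $Y_0v,\dots,Y_kv$ form a basis of $E_{k+2}\cap v^\perp=\mathfrak{so}(E_{k+2})v$. For $k\le s-1$ they remain independent modulo $v$, because $v\notin E_{s+1}$. So on the quadric, $\mathcal D_k$ has rank $k+1$ and is the orbit distribution of $\mathfrak{so}(E_{k+2})$. Therefore $(X,Y)$ is a chain. For nonconstant $b$, Lemma 3.2 gives a primitive Lie equation of order $s$ for $w=v_{s+1}/v_{s+2}$.

This conformal Riccati equation is not projective. Indeed, the quadratic part of a vector field vanishing to second order at a point is independent of coordinates. For a projective field it is parallel to $\xi$, which is false for $\langle\xi,\xi\rangle b_2-2\langle\xi,b_2\rangle\xi$.

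**Example 7.3 (An exceptional equation of order five).** Let $\mathfrak g$ be the split real form of $G_2$, with short simple root $\alpha_1$, long simple root $\alpha_2$ and root vectors $e_\gamma$. Take the two parts of Kostant's cyclic element [20],

$$X=e_{\alpha_1}+e_{\alpha_2},\qquad Y=e_{-3\alpha_1-2\alpha_2}.$$

Under the principal $\mathfrak{sl}_2$ containing $X$, we have $\mathfrak g=\mathfrak{sl}_2\oplus W$, where $W$ is irreducible of dimension 11 and is spanned by the $Y_k$. The subalgebra generated by $W$ is $\mathfrak{sl}_2$-stable. It cannot equal $W$, which would then be an ideal. So $X$ and $Y$ generate $\mathfrak g$.

The elements $Y_0,Y_1,Y_2,Y_3$ span the root spaces of heights $-5,-4,-3,-2$, respectively. Hence $V_0,\dots,V_3$ are subalgebras. The element $Y_4$ has a nonzero component along $e_{-\alpha_2}$. Therefore $Y_0,\dots,Y_4$ span a complement to the maximal parabolic subalgebra $\mathfrak h$ generated by the standard Borel subalgebra and $e_{-\alpha_1}$.

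It follows that $(X,Y)$ is a chain on the corresponding five-dimensional homogeneous space. For nonconstant $b$, the system $X+b(x)Y$ is a primitive Lie equation of order five.

This equation is not projective, because $G_2$ has no faithful module of dimension six. It is not conformal either. The grading element of $\mathfrak h$ acts on the tangent space with eigenvalues $1,1,1,1,2$, up to a common sign, whereas the spectrum of a linear conformal vector field is symmetric about its mean.

## 8. Conclusions and Outlook

The projective description of the Riccati hierarchy found in [1] has a converse. Among all scalar Lie equations of order $s\geq2$, the general Riccati chain equations, including the affine ones, are characterized by having the largest number of variable coefficients. Among primitive equations, two variable coefficients already force membership in the hierarchy. With one variable coefficient, conformal Riccati equations appear in every order, and from order 58 on there is no third type.

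Two questions remain open. The first is to list the primitive equations with $r=1$ and $s\le57$ that are neither projective nor conformal. Example 7.3 shows that such equations exist, and Propositions 5.1 and 5.4 restrict the candidates in every order. The second is to find normal forms for all chains in the projective and conformal algebras, which would turn Theorem 1.2 into an explicit list of equations.
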